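\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[cm]{fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\bv}{\mathbf v}

\begin{document}

\title{On cubic surfaces with a singularity of type $D_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Manin's conjecture, with the constant predicted by Peyre, for every cubic surface over $\Q$, split or not, which has a singular point of type $D_4$.
\end{abstract}

The \emph{height} $H(P)$ of a rational point of $\mathbb P^3$ is the largest absolute value of its coordinates, when these are taken to be coprime integers. Given a cubic surface $S\subset\mathbb P^3$ over $\Q$ with at worst rational double points, put
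$$
\mathcal N(B)=\#\{P\in S(\Q):\ H(P)\le B,\ P\text{ lies on no line of }S\}.
$$
If $S(\Q)$ is Zariski dense, Manin's conjecture \cite{FMT} predicts that $\mathcal N(B)\sim cB(\log B)^{\rho-1}$, where $\rho$ is the Picard rank over $\Q$ of the minimal desingularisation $\widetilde S$. The value of $c$ was predicted by Peyre \cite{Pe}. An account of the subject can be found in \cite{BrS}.

The conjecture holds for toric cubic surfaces \cite{BT}; a non-split toric example is studied in detail in \cite{BDLWZ}. It has also been proved for split surfaces of types $E_6$ \cite{BBD}, $D_5$ \cite{BrD}, $2A_2+A_1$ \cite{LB1} and $A_5+A_1$ \cite{BaD}, and a recent preprint \cite{Zh} treats the split surface of type $4A_1$. For type $D_4$, Tschinkel asked about the split surface
\begin{equation}\label{eq:LB}
x_0(x_1+x_2+x_3)^2=x_1x_2x_3 .
\end{equation}
Browning \cite{Br} showed that here $\mathcal N(B)\asymp B(\log B)^6$, and Le Boudec \cite{LB2} obtained the asymptotic formula. Le Boudec also remarked that his method should adapt to the one other split surface of this type.

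Over $\Q$ there are infinitely many surfaces of type $D_4$. The Galois action on the three lines through the singular point defines a cubic \'etale algebra $K$, and every such algebra occurs. We know of no earlier asymptotic formula with $K\ne\Q^3$. Our result covers all these surfaces, in any system of coordinates.

\begin{theorem}\label{main}
Let $S\subset\mathbb P^3$ be a cubic surface over $\Q$ with a singular point of type $D_4$, and let $r$ be the number of Galois orbits on the three lines through that point. Then
$$
\mathcal N(B)\sim\alpha_r\,\tau_H\,B(\log B)^{2r}\quad\text{as }B\to\infty,
\qquad \alpha_1=\frac1{12},\quad\alpha_2=\frac1{384},\quad\alpha_3=\frac1{23040},
$$
where $\tau_H$ is the Tamagawa number of $\widetilde S$ for the height $H$. This is the formula conjectured by Manin and Peyre. Moreover, the points counted by $\mathcal N(B)$ become equidistributed in $\prod_v\widetilde S(\Q_v)$ with respect to the Tamagawa measure.
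\end{theorem}

For instance, $\mathcal N(B)\sim cB(\log B)^2$ for the surface $wz^2=x^3+2y^3$. An explicit expression for the Tamagawa number is given in \eqref{eq:tau}.

The proof does not use a universal torsor. We write the equation as $wz^2=N(x+\theta y+\gamma z)$, where $N$ is the norm of $K$, and we fix $z$ and the ideal $(x+\theta y+\gamma z,z^2)$. What remains is a linear congruence in $x$ and $y$, whose solutions are easy to count unless the associated lattice has a very short vector. A short vector gives a value of a binary cubic form with a large square factor. We bound the number of these by fixing the complementary factor and counting points on a conic.

Several of these ingredients have precedents. Le Boudec \cite{LB2} also reduces \eqref{eq:LB} to a linear congruence and estimates the error on average, and bounds for conics are used in \cite{Br}. Lattices were applied to square factors of binary forms by Greaves \cite{Gr}, and the passage to the complementary factor is familiar from the square-free sieve (see \cite{He}). We regard the main term as an adelic volume, as in \cite{CLT}.

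\section{Preliminaries}

We first put the equation in a convenient shape.

\begin{lemma}\label{lem:form}
After a linear change of coordinates over $\Q$, the surface $S$ is given by
\begin{equation}\label{eq:S}
wz^2=G(x,y,z),\qquad G=N(L),\qquad L=x+\theta y+\gamma z,
\end{equation}
where $\theta,\gamma$ are integral elements of a cubic \'etale algebra $K=\Q[\theta]$.
\end{lemma}

\begin{proof}
If $(0:0:0:1)$ is a point of type $D_4$, the equation can be written as $wz^2=G(x,y,z)$, where $F(x,y)=G(x,y,0)$ has three distinct linear factors \cite{BW}. There is no other singular point, so this can be done over $\Q$. Changing $x,y$ linearly and scaling $w$, we may assume that $F=N(x+\theta y)$. The coefficient of $z$ in $N(x+\theta y+\gamma z)$ is
$$
\sum_\sigma\gamma^\sigma\prod_{\sigma'\ne\sigma}(x+\theta^{\sigma'}y),
$$
where $\sigma,\sigma'$ run over the three homomorphisms $K\to\mathbb C$. By Lagrange interpolation, every rational binary quadratic form arises from some $\gamma\in K$. We can therefore make $G-N(L)$ divisible by $z^2$ and absorb it into $wz^2$. Scaling $y,z,w$ makes $\theta$ and $\gamma$ integral.
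\end{proof}

From now on we use the coordinates \eqref{eq:S}, and $F(x,y)=N(x+\theta y)$. Write $K=K_1\times\cdots\times K_r$ as a product of fields and let $I=\{i:K_i=\Q\}$. A subscript $i$ denotes the component in $K_i$. Let $\OO$ be the maximal order of $K$ and let $\Delta$ be the absolute value of the discriminant of $\theta$. Ideals of $\OO$ are always of finite index. We write $d(n)$ for the divisor function.

The six lines of $S$ are $z=L^\sigma=0$ and $w=L^\sigma=0$. Their complement is the part $G(\xi,1)\neq0$ of the affine plane with coordinates $\xi=(\xi_1,\xi_2)=(x/z,y/z)$. On this plane
$$
H=\prod_vH_v,\qquad H_v(\xi)=\max\{1,|\xi_1|_v,|\xi_2|_v,|G(\xi,1)|_v\}.
$$

Let us compute the predicted constant. We obtain $\widetilde S$ from $\mathbb P^2$ by blowing up the three points $z=L^\sigma=0$, and then the three points where the exceptional curves meet the strict transforms of the lines $L^\sigma=0$. Let $E$ be the strict transform of $z=0$. Let $A_i$ and $A_i'$ be the sums, over the $i$th Galois orbit, of the irreducible exceptional curves from the first and second step. The seven curves involved form the complement of the affine plane, and they are a basis of the geometric Picard group. This group is therefore a permutation module. It has trivial $H^1$ and $L$-function $\zeta(s)\zeta_K(s)^2$, and $\rho=2r+1$.

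The anticanonical class is $3E+\sum_j(2A_j+A_j')$, and the $i$th orbit of the lines $L^\sigma=0$ has class
$$
[K_i:\Q]\Big(E+\sum_j(A_j+A_j')\Big)-A_i-2A_i'.
$$
The effective cone is generated by the negative curves \cite{DJT}, which are these three lines and the seven curves above. So its dual $\mathcal C$ consists of the $(e,\mathbf s,\mathbf u)\in\R_{\ge0}^{2r+1}$ with
\begin{equation}\label{eq:phi}
\phi_i:=s_i+2u_i-e-\sum_j(s_j+u_j)\le0\qquad(i\in I);
\end{equation}
the conditions coming from $i\notin I$ hold automatically. Peyre's factor $\alpha$ is
\begin{equation}\label{eq:alpha}
\alpha=\frac1{(2r)!}\int_{\mathcal C}\exp\Big(-3e-\sum_j(2s_j+u_j)\Big)
=\frac13\operatorname{vol}\Big\{(\mathbf s,\mathbf u):\Big(\tfrac13\big(1-\textstyle\sum_j(2s_j+u_j)\big),\mathbf s,\mathbf u\Big)\in\mathcal C\Big\}.
\end{equation}
The integral over the whole orthant is $2^{-r}/3$. The regions $\phi_i>0$ are disjoint, and each carries the proportion $\frac34\cdot3^{1-r}$ of it. Since $\#I=0,1,3$ for $r=1,2,3$, we get $\alpha=\alpha_r$.

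By a \emph{box} we mean a product $\Omega=\prod_v\Omega_v$ of the following kind. The set $\Omega_\infty$ is $\R^2$ or a rectangle. For finitely many $p$, the set $\Omega_p\subset\Q_p^2$ is a coset of some $p^k\Z_p^2$ with $k\ge1$, and $\Omega_p=\Q_p^2$ for all other $p$. The Tamagawa measure of a box is
\begin{equation}\label{eq:tau}
\tau(\Omega)=\kappa^2\omega_\infty\prod_pc_p\omega_p,\qquad
\omega_v=\int_{\Omega_v}\frac{d\xi}{H_v(\xi)},\qquad
c_p=\Big(1-\frac1p\Big)\prod_{\fp\mid p}\Big(1-\frac1{N\fp}\Big)^2,
\end{equation}
where $\kappa=\lim_{s\to1}(s-1)^r\zeta_K(s)$. The box $\prod_v\Q_v^2$ has full measure $\tau_H$. Let $\mathcal N_\Omega(B)$ be the number of points counted by $\mathcal N(B)$ which lie in $\Omega$. We shall prove that, for every box,
\begin{equation}\label{eq:goal}
\mathcal N_\Omega(B)=(\alpha\tau(\Omega)+o(1))B(\log B)^{2r}.
\end{equation}

This implies Theorem~\ref{main}. Indeed, \eqref{eq:goal} includes the total count, and every open subset of $\prod_v\widetilde S(\Q_v)$ can be approximated in measure from within by finite disjoint unions of boxes. Equidistribution follows. Changing the coordinates multiplies $H$ by a positive continuous function on this compact space, and divides $\tau$ by the same function. We partition the space into finitely many sets with null boundary on which the function is nearly constant, and obtain the theorem in the new coordinates (this argument is due to Peyre \cite[\S3]{Pe}).

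We now fix $\Omega$. Implied constants may depend on $\theta,\gamma$ and $\Omega$. We write $\xi=(x/z,y/z)$ with $z\ge1$ and $\gcd(x,y,z)=1$. If $\Omega_p\ne\Q_p^2$, the condition $\xi\in\Omega_p$ determines $v_p(z)$. Hence there is a fixed integer $M$ such that the conditions $\xi\in\Omega_p$ together amount to $(x,y)\in\mathcal X_z$, where $\mathcal X_z$ is empty or a coset of $M\Z^2$.

For an ideal $\fa$ and a prime $p$, the three homomorphisms $\sigma:K\to\overline\Q_p$ give three valuations $v_p(\fa^\sigma)$, with sum $v_p(N\fa)$. We call $\fa$ \emph{almost cyclic} if, for every $p$, at most one of them exceeds $v_p(\Delta)$. Divisors of almost cyclic ideals are almost cyclic. We write $a,b,g$ for the least positive integers in $\fa,\fb,\fg$, so that $v_p(a)=\lceil\max_\sigma v_p(\fa^\sigma)\rceil$. Put
$$
\Lambda(\fa)=\{(x,y)\in\Z^2:x+\theta y\in\fa\},\qquad
\varrho(n)=\prod_{p\mid n,\ p\nmid\Delta}\#\{\fp:N\fp=p\}.
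$$

\begin{lemma}\label{lem:ideals}
\begin{itemize}
\item[(i)] If $z\ge1$ and $\gcd(x,y,z)=1$, then $\fg=(L,z^2)$ is almost cyclic and $\gcd(z^2,G)=\gcd(z^2,N\fg)$.
\item[(ii)] If $\fa$ is almost cyclic, then $a\mid N\fa\mid\Delta^2a$ and $a\le\det\Lambda(\fa)\le N\fa$.
\item[(iii)] There are $O(\varrho(a))$ almost cyclic ideals with a given value of $a$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $\fg^\sigma$ and $\fg^{\sigma'}$ have valuation at least $t>0$, where $\sigma\ne\sigma'$. Then $z$, $x+\theta^\sigma y$ and $x+\theta^{\sigma'}y$ have valuation at least $t/2$. So do $(\theta^\sigma-\theta^{\sigma'})x$ and $(\theta^\sigma-\theta^{\sigma'})y$. One of $x,y$ is prime to $p$, whence $t\le v_p(\Delta)$. If $v_p(L^\sigma)<v_p(z^2)$ for all $\sigma$, then $v_p(G)=v_p(N\fg)$. Otherwise both of these are at least $v_p(z^2)$. This proves (i).

The divisibilities in (ii) follow from the formula for $v_p(a)$. The group $\Z^2/\Lambda(\fa)$ embeds in $\OO/\fa$, and the class of $(1,0)$ has order $a$, which gives the inequalities. For (iii), if $p\nmid\Delta$ then the $p$-part of $\fa$ is $\fp^{v_p(a)}$ with $N\fp=p$, or is trivial. If $p\mid\Delta$, there are $O(1)$ choices for the three valuations once $v_p(a)$ is known.
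\end{proof}

A nonnegative multiplicative function $f$ bounded by a fixed power of $d$ satisfies $\sum_{n\le Y}f(n)\ll Y(\log2Y)^{-1}\exp(\sum_{p\le Y}f(p)/p)$; see \cite{HR}. With the prime ideal theorem, this gives
\begin{equation}\label{eq:mean}
\sum_{n\le Y}\varrho(n)\ll Y(\log2Y)^{r-1},\qquad
\sum_{n\le Y}d(n)\varrho(n)\ll Y(\log2Y)^{2r-1}\qquad(Y\ge1).
\end{equation}

For $T\ge1$, let $\mathcal R(T)=\{\xi\in\Omega_\infty:H_\infty(\xi)\le T\}$, and let $V(T)$ be its area.

\begin{lemma}\label{lem:area}
Let $\sigma$ be a real homomorphism of $K$ and let $t\ne0$. The intersection of $\mathcal R(T)$ with the line $L^\sigma(\xi,1)=t$ has length $O(T^{3/5}|t|^{-4/5})$. Moreover, $V(T)\ll T^{4/5}$.
\end{lemma}

\begin{proof}
On this line $G(\xi,1)=ct(\xi_2-\xi')(\xi_2-\xi'')$, where $\xi',\xi''\in\mathbb C$ satisfy $|\xi'-\xi''|=c'|t|+O(1)$, and $c,c'$ are nonzero constants. So the length is $O((T/|t|)^{1/2})$, and for large $|t|$ it is also $O(T/t^2)$. For bounded $|t|$, the second bound follows from the first. We take their geometric mean with weights $4/5$ and $1/5$. A real $\sigma$ always exists, and integration over $|t|\ll T$ gives the bound for $V(T)$.
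\end{proof}

Let $\mathcal P$ be the set of pairs $(z,\fg)$, where $z\ge1$ and $\fg$ is an almost cyclic divisor of $z^2\OO$. For such a pair put
\begin{equation}\label{eq:h}
h=\frac{z^3}{\gcd(z^2,N\fg)}\asymp\frac{z^3}{N\fg},\qquad T=\frac Bh,
\end{equation}
and note that $h\ge z$. The set
$$
\mathcal A(z,\fg)=\{(x,y)\in\mathcal X_z:\ \gcd(x,y,z)=1,\ (L,z^2)=\fg\}
$$
is periodic, and we let $\delta(z,\fg)$ be its density in $\Z^2$. By Lemma~\ref{lem:ideals}(i), an element of this set gives the point $(xz^2:yz^2:z^3:G)$, of height $hH_\infty(\xi)$. We have thus shown that
\begin{equation}\label{eq:split}
\mathcal N_\Omega(B)=\sum_{(z,\fg)\in\mathcal P,\ h\le B}\#\{(x,y)\in\mathcal A(z,\fg)\cap z\mathcal R(T):\ G(x,y,z)\ne0\}.
\end{equation}
We call the pair $(z,\fg)$ \emph{balanced} if $N\fg_i\le z$ for all $i\in I$.

\section{Main term}

The expected contribution of the balanced pairs to \eqref{eq:split} is
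$$
\mathcal M(B)=\sum_{(z,\fg)\text{ balanced},\ h\le B}\delta(z,\fg)z^2V(T).
$$
We evaluate it by a lemma which will be needed once more for the error term. Let $z_p,\fg_p$ denote the $p$-parts of $z,\fg$. Given closed intervals $J_i\subseteq\R$ for $i\in I$, let $\alpha(J)$ be the last expression in \eqref{eq:alpha}, with the conditions \eqref{eq:phi} replaced by $\phi_i\in J_i$.

\begin{lemma}\label{lem:sum}
Let $m(z,\fg)=\prod_pm_p(z_p,\fg_p)$ be a function on $\mathcal P$ with $0\le m_p(p^k,\fg)\ll p^{-k}$. Assume that $m_p(1,\OO)=1$ and $m_p(p,\fg)=p^{-1}+O(p^{-3/2})$ for all large $p$. Let $W(T)\ll T^{-1/10}$ be locally Riemann integrable on $[1,\infty)$. Then the sum of $m(z,\fg)W(B/h)$ over the pairs with $h\le B$ and $\log(N\fg_i/z)/\log B\in J_i$ for all $i\in I$ equals
$$
\Big(\alpha(J)\,\kappa^2\prod_p\big(c_p\|m_p\|\big)\int_1^\infty W(T)\frac{dT}T+o(1)\Big)(\log B)^{2r},
$$
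where $\|m_p\|$ is the sum of all the values of $m_p$.
\end{lemma}

\begin{proof}
We view $m$ as a measure on the multiplicative group $\Q_{>0}^{r+2}$ through the map $(z,\fg)\mapsto(z,h,N\fg_1,\ldots,N\fg_r)$. It is then the convolution of the $m_p$. We compare it with the measure $m^0$ obtained by giving weight $1/(nN(\fs\fu))$ to each triple formed by a positive integer $n$ and two arbitrary ideals $\fs,\fu$, and placing this weight at
$$
z=nN(\fs\fu),\qquad h=n^3N(\fs^2\fu),\qquad N\fg_i=N(\fs_i\fu_i^2).
$$
The local factor $m_p^0$ is a convolution of at most seven geometric series. It has total mass $1/c_p$, and it has a convolution inverse of total variation $O(1)$.

For large $p$, the pairs with $z=p$ have $\fg=\OO,\fp$ or $\fp^2$, where $N\fp=p$, and $h=p^3,p^2$ or $p$ respectively. They match the triples $(p,\OO,\OO)$, $(1,\fp,\OO)$ and $(1,\OO,\fp)$. There are $O(k+1)$ pairs with $z=p^k$. Hence $m_p-m_p^0$ has total variation $O(p^{-3/2})$. It follows that $m=m^0*m'$, where the signed measure $m'$ has finite total variation, has total mass $\prod_pc_p\|m_p\|$, and is supported on points with $h\ge1$.

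Now replace $m$ by the translate of $m^0$ by a point whose $h$-coordinate is $h_0\ge1$. Fix $\fs,\fu$ and put $Y=B/(h_0N(\fs^2\fu))$. The sum $\sum_{n^3\le Y}W(Y/n^3)/n$ is bounded, even in absolute value, and tends to $\frac13\int_1^\infty W(T)\,dT/T$ as $Y\to\infty$. Its terms with $n<Y^{1/3}/\log B$ contribute $o(1)$. Put $s_j=\log N\fs_j/\log B$ and $u_j=\log N\fu_j/\log B$. For a fixed translate, the other terms satisfy
$$
\frac{\log(N\fg_i/z)}{\log B}=\phi_i(e,\mathbf s,\mathbf u)+o(1),\qquad e=\frac13\Big(1-\sum_j(2s_j+u_j)\Big).
$$
Give each ideal $\fa$ of the ring of integers of $K_j$ the mass $1/(N\fa\log B)$, placed at $\log N\fa/\log B$. On $[0,1]$, these measures converge weakly to Lebesgue measure times the residue of $\zeta_{K_j}$. The product of these residues is $\kappa$.

So the sum for a translate is $O((\log B)^{2r})$ uniformly. For a fixed translate, its quotient by $(\log B)^{2r}$ tends to $\alpha(J)\kappa^2\int_1^\infty W(T)\,dT/T$. We integrate against $m'$ and use dominated convergence.
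\end{proof}

We apply this with $m(z,\fg)=z^2\delta(z,\fg)/h$ and $W(T)=V(T)/T$. The bound for $W$ is given by Lemma~\ref{lem:area}, and $\int_1^\infty V(T)T^{-2}dT=\omega_\infty$ by Fubini's theorem. By the Chinese remainder theorem, $m$ factors as required, where $m_p(p^k,\fg)$ is the integral of $1/H_p$ over
$$
\{\xi\in\Omega_p:\ \max\{1,|\xi_1|_p,|\xi_2|_p\}=p^k,\ \ (p^kL(\xi,1),p^{2k})=\fg\text{ in }\OO\otimes\Z_p\}.
$$
The proof of Lemma~\ref{lem:ideals}(i) is local, so these sets partition $\Omega_p$ and $\|m_p\|=\omega_p$. Lemma~\ref{lem:ideals}(ii) gives $m_p(p^k,\fg)\ll p^{-k}$. For $p\nmid\Delta M$ and $N\fp=p$, a direct count gives
$$
m_p(p,\OO)=\frac{(p-1)(p+1-\varrho(p))}{p^3},\qquad m_p(p,\fp)=\frac{(p-1)^2}{p^3},\qquad m_p(p,\fp^2)=\frac{p-1}{p^2}.
$$
Each of these is $p^{-1}+O(p^{-2})$. Taking $J_i=(-\infty,0]$, we conclude that
\begin{equation}\label{eq:M}
\mathcal M(B)=(\alpha\tau(\Omega)+o(1))B(\log B)^{2r}.
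\end{equation}

\section{Error term}

We first show that the lattices $\Lambda(\fb)$ seldom have short vectors. We then count points in a single lattice coset, and finally add up the errors.

\subsection{Short vectors}

Let $q$ be a nonsingular ternary quadratic form with integer matrix. Let $D$ be the absolute value of its determinant and $D_0$ the greatest common divisor of its $2\times2$ minors. Browning and Heath-Brown \cite[Corollary 2]{BHB} proved that, for $R_1,R_2,R_3\ge1$, the number of primitive zeros of $q$ with $|x_j|\le R_j$ is
$$
\ll d(D)\big(1+(R_1R_2R_3D_0^{3/2}/D)^{1/3}\big),
$$
with an absolute implied constant. Put $f(D)=d(D)D_2^{1/3}$, where $D_2$ is the squarefull part of $D$. It follows that the number of primitive zeros in any symmetric convex body of volume $V_0$ is
\begin{equation}\label{eq:conic}
\ll f(D)\big(1+(V_0/D)^{1/3}\big).
\end{equation}
Indeed, if the integer points of the body lie in a plane, there are at most four such zeros. Otherwise, by Minkowski's second theorem, there is a basis of $\Z^3$ in which the body lies in a region $|x_j|\le R_j$ with $R_j\ge1$ and $R_1R_2R_3\ll V_0$. Also, the adjugate matrix has determinant $D^2$, so $D_0^3\mid D^2$ and $D_0^{1/2}\le D_2^{1/3}$.

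Define
$$
\lambda(\fb)=\min\Big(\{\sqrt{N\fb}\}\cup\{|\bv|:\ \bv\in\Lambda(\fb),\ F(\bv)\ne0\}\Big).
$$

\begin{lemma}\label{lem:short}
Let $\fs$ be a squarefree ideal and let $Y\ge2$. Then
$$
\sum_{\fu}\frac1{\lambda(\fs\fu^2)}\ll(N\fs)^{-1/5}(\log Y)^{3r/2},
$$
where the sum is over the $\fu$ for which $\fs\fu^2$ is almost cyclic and has norm at most $Y$.
\end{lemma}

\begin{proof}
We may assume that the sum is not empty. Put $s=N\fs$ and $\mathcal L=\log Y$, and restrict to $U\le N\fu<2U$. Let $n(\eta)$ be the number of such $\fu$ with $\lambda(\fs\fu^2)\le X:=\eta\sqrt s\,U$. All of them are counted by $n(2)$. We claim that
\begin{equation}\label{eq:neta}
n(\eta)\ll\min\{U\mathcal L^{r-1},\ s^{3/5}\eta^2U\mathcal L^{2r-1}\}\qquad(0<\eta\le2).
\end{equation}
Granting this, our range of $\fu$ contributes
$$
\ll\frac1{\sqrt s\,U}\sum_{\eta=2,1,1/2,\ldots}\frac{n(\eta)}\eta
\ll\frac{(U\mathcal L^{r-1}\cdot s^{3/5}U\mathcal L^{2r-1})^{1/2}}{\sqrt s\,U}=s^{-1/5}\mathcal L^{3r/2-1},
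$$
and the lemma follows on adding $O(\mathcal L)$ ranges.

The first bound in \eqref{eq:neta} comes from Lemma~\ref{lem:ideals} and \eqref{eq:mean}. It implies the second for $\eta\ge1$, so let $\eta<1$. For each $\fu$ counted by $n(\eta)$, there is then an integer vector $(x,y)$ of length at most $X$ such that
$$
(x+\theta y)=\fs\ft\fu^2,\qquad t:=N\ft\le Z:=C\eta^3\sqrt s\,U,
$$
where $C$ is a constant.

Fix $\ft$. Choose an ideal $\fc$, from a fixed set of representatives of the ideal classes, such that $\fu\fc=(\nu)$ is principal. The units modulo squares form a finite group. So, after multiplying $\nu$ by a unit, we have $x+\theta y=\beta\nu^2$, where $\beta$ is one of $O(1)$ generators of $\fs\ft\fc^{-2}$ chosen in advance. Let $\chi$ be the characteristic polynomial of $\theta$. Since $1/\chi'(\theta)$ and $\theta/\chi'(\theta)$ have trace zero, $\nu$ is a zero of the quadratic form
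$$
q(\nu)=\operatorname{Tr}\big((N\fc)^2\Delta\beta\nu^2/\chi'(\theta)\big)
$$
on $\OO\cong\Z^3$. This form has an integer matrix, with $D=c_1st$ and $c_1=|\operatorname{disc}K|\Delta^2(N\fc)^4\ll1$.

The inequalities $|\nu^\sigma|^2\ll X/|\beta^\sigma|$ confine $\nu$ to a symmetric convex body of volume $O(X^{3/2}(st)^{-1/2})$. As $\fu$ is almost cyclic, every rational integer dividing $\nu$ divides $\Delta N\fc$. Thus $\nu$ is a bounded multiple of a primitive zero, and \eqref{eq:conic} gives
\begin{equation}\label{eq:tsum}
n(\eta)\ll\sum_{\fc}\sum_{N\ft\le Z}f(c_1st)\Big(1+\sqrt{\frac X{st}}\Big).
\end{equation}

Write $t=t_1t_2$, where $t_2$ is the product of the primes $p\nmid c_1s$ which divide $t$ exactly once. There are at most $d(t_1)^2\varrho(t_2)$ ideals of norm $t$, and $f(c_1st)=f(c_1st_1)d(t_2)$. For $Z'\le Z$, we deduce from \eqref{eq:mean} that
$$
\sum_{N\ft\le Z'}f(c_1st)\ll Z'\mathcal L^{2r-1}\sum_{t_1}\frac{d(t_1)^2f(c_1st_1)}{t_1}\ll s^{1/10}Z'\mathcal L^{2r-1}.
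$$
For the last step, note that $s$ is squarefree apart from a bounded factor. So the Euler factors of the sum over $t_1$ are $O(1)$ for $p\mid c_1s$, and they are $1+O(p^{-4/3})$ for the other primes. Partial summation in \eqref{eq:tsum} now yields
$$
n(\eta)\ll s^{1/10}\mathcal L^{2r-1}\big(Z+\sqrt{XZ/s}\big)\ll s^{1/10}\mathcal L^{2r-1}(\eta^3\sqrt s+\eta^2)U,
$$
which proves \eqref{eq:neta}.
\end{proof}

\subsection{Lattice points}

For $l\mid z$ and an almost cyclic ideal $\fa\mid z^2\OO$, put
$$
\Gamma(z,\fa,l)=\{(x,y)\in\mathcal X_z\cap l\Z^2:\ L(x,y,z)\in\fa\},\qquad \fb=\fa/(\fa,l).
$$
Comparing valuations, we see that $b=a/\gcd(a,l)$.

\begin{lemma}\label{lem:lattice}
The density $\delta$ of $\Gamma(z,\fa,l)$ is $O(1/(lN\fa))$. For $T\ge1$, the number of its points in $z\mathcal R(T)$ with $G\ne0$ is
$$
\delta z^2V(T)+O\bigg(1+\frac{zT}{l\lambda(\fb)}+\frac{z^2T^{3/5}}{l^{4/5}N\fa}\sum_{i\in I}\Big(\frac{N\fa_i}z\Big)^{1/5}\bigg).
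$$
\end{lemma}

\begin{proof}
We may assume that the set is not empty. It is then a coset of the lattice $M\Z^2\cap l\Lambda(\fb)$, whose determinant $D=1/\delta$ satisfies
$$
D\asymp l^2N\fb\asymp l^2b\ge la\asymp lN\fa.
$$
Let $\bv$ be a shortest nonzero vector of this lattice. The coset lies on lines parallel to $\bv$, with spacing $D/|\bv|\gg\sqrt D\gg l\lambda(\fb)$. Hence $O(1+zT/(l\lambda(\fb)))$ of these lines meet $z\mathcal R(T)$.

Let $\mathcal D\subseteq z\mathcal R(T)$ be a semialgebraic set of bounded complexity, whose sections parallel to $\bv$ have length at most $\ell$. We count line by line, as in Davenport's principle \cite{Da}. On each line, the number of points is the length of the section divided by $|\bv|$, plus $O(1)$. The length is a semialgebraic function of the position of the line, with $O(1)$ intervals of monotonicity. Comparing its sum with its integral, we find that the number of points of the coset in $\mathcal D$ is
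\begin{equation}\label{eq:dav}
\frac{\operatorname{area}\mathcal D}D+O\Big(1+\frac{zT}{l\lambda(\fb)}+\frac\ell{|\bv|}\Big).
\end{equation}

Apart from $O(1)$ exceptions, the integer points with $G=0$ lie on the lines $L_i=0$ with $i\in I$. If such a line is not parallel to $\bv$, it meets each of our lines once, so its points can be put into the error term.

\medskip
{\bf Case 1.} \textit{Suppose that $F(\bv)\ne0$.}
\medskip

None of the lines $L_i=0$ is parallel to $\bv$, and $|\bv|\ge l\lambda(\fb)$. We apply \eqref{eq:dav} with $\mathcal D=z\mathcal R(T)$ and $\ell\ll zT$.

\medskip
{\bf Case 2.} \textit{Suppose that $F(\bv)=0$.}
\medskip

Now $\bv=lj(-\theta_i,1)$ for some $i\in I$ and some integer $j\ne0$ with $j(\theta-\theta_i)\in\fb$. For $i'\ne i$, the number $\theta_{i'}-\theta_i$ divides $\Delta$. Therefore $j\Delta N\fb_i\in\fb$, and $|j|\gg b/N\fb_i$. Put
$$
Q=lN\fb_i=\operatorname{lcm}(l,N\fa_i),
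$$
so that $|\bv|\gg D/Q$. On our coset, $L_i$ is divisible by both $l$ and $N\fa_i$, and hence by $Q$. The condition $L_i\ne0$ is thus the same as $|L_i|\ge Q$.

We apply \eqref{eq:dav} to the part $\mathcal D$ of $z\mathcal R(T)$ where $|L_i|\ge Q$. By Lemma~\ref{lem:area}, we can take $\ell\ll zT^{3/5}(Q/z)^{-4/5}$, and the area removed is $O(z^2T^{3/5}(Q/z)^{1/5})$. Both lead to an error $O(z^2T^{3/5}(Q/z)^{1/5}/D)$. This is admissible, because $Q\le lN\fa_i$ and $D\gg lN\fa$.
\end{proof}

\subsection{Summation of the errors}

Let $(z,\fg)\in\mathcal P$ with $h\le B$, and let $T=B/h$. We have
\begin{equation}\label{eq:mob}
\mathbf 1_{\mathcal A(z,\fg)}=\sum_{l,\fk}\mu(l)\mu(\fk)\,\mathbf 1_{\Gamma(z,\fg\fk,l)}.
\end{equation}
Here and below, $l$ runs over the squarefree divisors of $z$, and $\fk$ over the squarefree ideals for which $\fa=\fg\fk$ is an almost cyclic divisor of $z^2\OO$. To see \eqref{eq:mob}, note that the sum over $l$ detects the condition $\gcd(x,y,z)=1$. When this holds, all divisors of $(L,z^2)$ are almost cyclic, so the sum over $\fk$ detects the condition $(L,z^2)=\fg$.

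Suppose first that the pair is balanced. We apply Lemma~\ref{lem:lattice} to every term of \eqref{eq:mob}. The main terms add up to $\delta(z,\fg)z^2V(T)$. By \eqref{eq:h}, we have $z^2/N\fg\asymp B/(zT)$. Also
$$
\sum_{l,\fk}(lN\fk)^{-4/5}\le\psi(z):=\prod_{p\mid z}(1+p^{-4/5})^4.
$$
So the third error terms of the lemma add up to
$$
\ll\frac{B\psi(z)}zT^{-2/5}\sum_{i\in I}\Big(\frac{N\fg_i}z\Big)^{1/5}.
$$

Suppose next that the pair is not balanced, and choose $i\in I$ with $N\fg_i$ maximal. If the pair contributes to \eqref{eq:split}, then $N\fg_i$ divides a nonzero value of $L_i$ on $z\mathcal R(T)$, so $z<N\fg_i\ll zT$. Lemma~\ref{lem:lattice} with $\fa=\fg$ and $l=1$ shows that the contribution is
$$
\ll1+\frac{zT}{\lambda(\fg)}+\frac BzT^{-1/5}\ll1+\frac{zT}{\lambda(\fg)}+\frac BzT^{-1/10}\Big(\frac z{N\fg_i}\Big)^{1/10}.
$$

Altogether,
\begin{equation}\label{eq:E}
\mathcal N_\Omega(B)=\mathcal M(B)+O(S_1+S_2+S_3),
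\end{equation}
where, with $(z,\fg)$ running over all pairs in $\mathcal P$ with $h\le B$,
$$
S_1=\sum_{z,\fg}\sum_{l,\fk}1,\qquad
S_2=\sum_{z,\fg}\sum_{l,\fk}\frac{zT}{l\lambda(\fb)},\qquad
S_3=B\sum_{i\in I}\sum_{z,\fg}\frac{\psi(z)}{zT^{1/10}}\min\Big\{\frac{N\fg_i}z,\frac z{N\fg_i}\Big\}^{1/10}.
$$

To bound $S_1$, write $g=su^2$ with $s$ squarefree. Since $g\mid z^2$, we have $z=nsu$ for some integer $n$, and $h\asymp n^3s^2u$. Given $n,s,u$, there are $O(d(s)^2\varrho(u))$ choices for $\fg$ and at most $d(ns)d(u)$ choices for $l$. By Lemma~\ref{lem:ideals}(ii), $N\fk$ divides $\Delta^2z^2/g=\Delta^2n^2s$. The divisor bound and \eqref{eq:mean} give
$$
S_1\ll\sum_{n,s}(ns)^{1/2}\sum_{u\ll B/(n^3s^2)}d(u)\varrho(u)\ll B(\log B)^{2r-1}.
$$

To bound $S_2$, we fix $\fb$ and $z$, and put $k=z^2/b$. Since $N\fg\,N\fk=N\fa\ll lb$, it follows from \eqref{eq:h} that
$$
\frac{zT}l\ll\frac{BN\fg}{lz^2}\ll\frac B{kN\fk}.
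$$
If $p\mid l$, then $v_p(b)=\max\{v_p(a)-1,0\}<v_p(z^2)$. Thus $l\mid k$. As $\fa/\fb$ divides $l\OO$, there are $O(k^{1/10})$ choices for $(l,\fa)$. For each of them, $\fk$ determines $\fg$, and
$$
\sum_\fk\frac1{N\fk}\le\prod_{p\mid z}\Big(1+\frac1p\Big)^3\ll(\log\log B)^3.
$$
Now let $z$ vary. Since $bk$ is a square, $k=s_0n^2$, where $s_0$ is the squarefree integer for which $b/s_0$ is a square. Write $\fb=\fs\fu^2$ with $\fs$ squarefree. Then $s_0$ and $N\fs$ agree at all primes not dividing $\Delta$, so $s_0\asymp N\fs$. Hence $\sum_zk^{-9/10}\ll(N\fs)^{-9/10}$. Since $N\fb\ll z^2\le B^2$, Lemma~\ref{lem:short} gives
$$
S_2\ll B(\log\log B)^3(\log B)^{3r/2}\sum_\fs(N\fs)^{-11/10}\ll B(\log B)^{3r/2}(\log\log B)^3.
$$

To bound $S_3$, fix $i\in I$ and $\varepsilon>0$. We use Lemma~\ref{lem:sum} with $m(z,\fg)=\psi(z)/z$ and $W(T)=T^{-1/10}$. If $J_i=[-\varepsilon,\varepsilon]$ and the other intervals are $\R$, then $\alpha(J)\ll\varepsilon$. So the pairs with $B^{-\varepsilon}\le N\fg_i/z\le B^\varepsilon$ contribute $O(\varepsilon B(\log B)^{2r})$ for large $B$. Taking all intervals equal to $\R$, we see that the other pairs contribute $O(B^{1-\varepsilon/10}(\log B)^{2r})$. Thus $S_3=o(B(\log B)^{2r})$.

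Inserting these three estimates and \eqref{eq:M} into \eqref{eq:E}, we obtain \eqref{eq:goal}. This completes the proof of Theorem~\ref{main}.

\medskip

Our argument gives only the leading term. Even if every lattice $\Lambda(\fb)$ had its shortest vector of size $\sqrt{N\fb}$, the sum $S_2$ would still be of order at least $B(\log B)^r$. To find all the lower order terms in this way, one would need cancellation among the errors in Lemma~\ref{lem:lattice}. It would be interesting to obtain a power saving when $K$ is a field.

\end{document}
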